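# The exact law of the maximum of the 3D Ising interface inside a level line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Condition the low-temperature Dobrushin interface on all its walls outside a simply connected set $S$. Gheissari and Lubetzky proved non-matching Gumbel-type bounds for the maximum $\bar M$ over $S$ when $|\partial S|\le |S|^{1-1/d}$. We find the exact asymptotic law, with no isoperimetric assumption: $\mathbb P(\bar M<h)\approx\exp(-\kappa\,Q_S(h)\,e^{-\alpha h})$, where $Q_S$ is the Brownian heat content of $S$. This gives necessary and sufficient conditions for tightness about $\alpha^{-1}\log|S|$, and for the law to agree with the unconditional law in a box of the same area. The critical width is $\sqrt{\log|S|}$. We also show that the local influence of the conditioning decays exponentially.

## 1. Setting and results

### 1.1 Interfaces and environments

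Faces and cells are the closed unit squares and cubes of $\mathbb Z^3$. A *square* is a closed unit square of $\mathbb Z^2$. A set of faces is identified with its union, so "connected" means $*$-connected. Distances are $\ell^\infty$ distances, $\rho$ is the vertical projection, and $\mathcal L$ is the set of faces in the plane $x_3=0$. The *hull* of a compact planar set is its union with the bounded components of its complement.

An *interface* is a connected set $J$ of faces such that $J\triangle\mathcal L=\partial U$ for a finite set $U$ of cells. Its excess area is $\mathfrak m(J)=|J\setminus\mathcal L|-|\mathcal L\setminus J|$. This is at least its number of vertical faces.

Let $\mu_n$ be the Ising measure on the cells of $\Lambda_n=[-n,n]^2\times\mathbb R$, with weight $e^{-\beta}$ per pair of unequal neighbours. The boundary spins are plus below $\mathcal L$ and minus above. The Ising interface $\mathcal I$ is the unbounded component of the set of faces separating unequal spins.

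A *ceiling face* of an interface is a horizontal face whose projection is shared by no other face. The components of the remaining faces are its *walls*. A wall $W$ is *standard* if it is the only wall of some interface $\mathcal I_W$. Off $\rho(W)$, this interface is the graph of a locally constant function $H_W$, which vanishes outside the hull of $\rho(W)$. We use the following facts of Dobrushin [D]; see also [GL3, §2].

* **(W1)** Interfaces are in bijection with finite families of standard walls with disjoint projections. Away from the projections, the interface is the graph of $\sum_W H_W$. Near $\rho(W)$, it is $\mathcal I_W$ raised by $\sum_{W'\ne W}H_{W'}$.
* **(W2)** Excess area is additive over walls, $|W|\le2\mathfrak m(W)$, and $\operatorname{diam}\rho(W)\le\mathfrak m(W)$.

An *environment* is a triple $(n,S,\mathbf W)$ as follows.

* $S\subset[-n,n]^2$ is a nonempty union of squares, and $\mathbb R^2\setminus S$ is connected.
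* $\mathbf W$ is the family of standard walls of an interface $\mathcal I_{\mathbf W}$ in $\Lambda_n$ that has ceiling faces, at one common height, over all squares of $S$.

Let $\mathbb P$ be $\mu_n$ conditioned on the event that the standard walls of $\mathcal I$ include $\mathbf W$ and all the others project into $S$. Let $J$ be the interface built from these other walls, and $\bar M$ its maximal height. These are $\mu^\mp_{\Lambda_n}(\cdot\mid\mathbf I_{\mathbf W})$, $\mathcal I{\restriction}_S$ and $\bar M_S$ in the notation of [GL3]. The unconditional model is the case $S=[-n,n]^2$, $\mathbf W=\emptyset$.

For a square $x$, let $d_x$ be the distance from its centre to the nearest centre of a square not in $S$.

### 1.2 Previous results

Throughout, $\beta$ is large. For the unconditional model, Gheissari and Lubetzky proved that $\bar M/\log n\to2/\alpha$ in probability [GL1]. Here $\alpha=\lim\alpha_h/h$, and $e^{-\alpha_h}$ is the probability of a plus connection to height $h$. They proved tightness and Gumbel-type tails in [GL2]. Chen and Lubetzky [CL] proved tightness for Potts interfaces. Chen, Gheissari and Lubetzky [CGL] showed that the centring can be taken to be a constant multiple of $\log n$.

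The sharpest conditional result I know is [GL3, Theorem 1]. Suppose $\beta>\beta_0(d)$, $s=|S|\to\infty$ and $|\partial S|\le s^{1-1/d}$. Then, for explicit $m_s^*$ and $\gamma_s\asymp1$, and $1\le k\le\beta^{-2}\log s$,
$$
\begin{aligned}
(1-\epsilon_\beta)\gamma_s e^{-\bar\alpha k}&\le\mathbb P(\bar M\ge m_s^*+k)\le(1+\epsilon_\beta)\gamma_s e^{-\alpha_k},\\
(1-\epsilon_\beta)\gamma_s e^{\alpha_k}&\le-\log\mathbb P(\bar M<m_s^*-k)\le(1+\epsilon_\beta)\gamma_s e^{\bar\alpha k}.
\end{aligned}\tag{1.1}
$$
Here $\bar\alpha=4\beta+e^{-4\beta}$, and the error $\epsilon_\beta>0$ does not vanish as $s\to\infty$. Theorem 2 of [GL3] compares conditional and unconditional pillars with the same kind of error. To my knowledge, the asymptotic law of $\bar M$ was not known even without conditioning.

### 1.3 New results

Let $\xi$ be planar Brownian motion with variance $\sigma^2$ per coordinate per unit time. Let $\mathsf q(y,t)$ be the probability that $\xi$, started at $y$, stays in the interior of $S$ up to time $t$. The *heat content* of $S$ is
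$$Q_S(t)=\int_S\mathsf q(y,t)\,dy.$$

**Theorem 1.** There are absolute constants $\beta_0,C_*$ such that, for each $\beta\ge\beta_0$, there exist $\kappa,\sigma,c,K>0$ and a sequence $\varepsilon_h\to0$ with the following property. Take any environment and any integer $h\ge1$ with $|S|\le e^{2(\alpha-C_*)h}$. Define $\Theta$ by
$$\mathbb P(\bar M<h)=\exp\big(-\Theta\,\kappa|S|e^{-\alpha h}\big).$$
Then
$$\text{(a)}\quad|\Theta-1|\le K\Big(\frac{\sqrt h\,|\partial S|}{|S|}+e^{-ch}\Big),\qquad\qquad\text{(b)}\quad\Big|\Theta-\frac{Q_S(h)}{|S|}\Big|\le\varepsilon_h .$$

Put $L=\alpha^{-1}\log|S|$. Under the hypothesis of (1.1), part (a) replaces its four inequalities by the single formula
$$\mathbb P(\bar M<m_s^*+k)=\exp\big(-(1+o(1))\,\kappa s e^{-\alpha m_s^*}e^{-\alpha k}\big).$$
This holds uniformly for $|k|\le0.49L$, and $\beta_0$ no longer depends on $d$.

The range of $h$ in Theorem 1 is $h\ge(\frac12+O(1/\beta))L$. The factor $\frac12$ cannot be lowered, because the unconditional model has $\mathbb P(\bar M<1)\ge e^{-Cn\log n}$ by [GL4].

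**Corollary 2.** Take a sequence of environments with $|S|\to\infty$, and let $X$ be a uniformly chosen square of $S$.

1. The discrete Gumbel law
$$\sup_{h\in\mathbb Z}\big|\mathbb P(\bar M<h)-\exp(-\kappa|S|e^{-\alpha h})\big|\to0$$
holds if and only if $d_X/\sqrt L\to\infty$ in probability. In particular, it holds if $|\partial S|=o(|S|/\sqrt{\log|S|})$.
2. The sequence $\bar M-L$ is tight if and only if, for some $\epsilon>0$, eventually $\operatorname{Prob}(d_X\ge\epsilon\sqrt L)\ge\epsilon$. In that case the law in part 1 holds with $Q_S(L)$ in place of $|S|$.

The *pillar* $\mathcal P_x$ is the component of $x\times[0,1]$ in the set of cells above $\mathcal L$ on the plus side of $J$. It is empty if that cell is on the minus side.

**Theorem 3.** Let $Y$ be a union of $|Y|$ squares whose closed $r$-neighbourhood lies in the interior of $S$ for each of two environments. Then the two laws of $J\cap\rho^{-1}(Y)$ differ by at most $|Y|e^{-(\beta-C)r}$ in total variation, with $C$ absolute.

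Moreover, let $\mathbb P_\infty$ be the infinite-volume limit of the unconditional laws. For every environment and $1\le h\le d_x/50$,
$$\Big|\frac{\mathbb P(\operatorname{ht}\mathcal P_x\ge h)}{\mathbb P_\infty(\operatorname{ht}\mathcal P_x\ge h)}-1\Big|\le Ke^{-\beta d_x/4}.$$
The same bound holds for the total variation distance between the two laws of $\mathcal P_x$ given $\operatorname{ht}\mathcal P_x\ge h$.

This replaces $\epsilon_\beta$ in [GL3, Theorem 2] by an exponentially small error.

### 1.4 Method and credit

We write $\mathbb P$ as a marginal of a hard-core gas with nonnegative weights. The environment affects only those polymers that reach $\partial S$ (§2). A tall excursion can be cut off at a neck (§3), and the number of tall excursions is nearly Poisson (§4). Above its lowest neck, an excursion is a random walk. It is killed at $\partial S$, but it may also be attracted by $\mathbf W$. In §5 we show that the killing dominates, uniformly in the environment. Sections 6 and 7 combine these facts.

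Several tools are adapted from earlier work:

* Aggregates of walls and clusters come from [BLP, HKZ].
* The device that makes the weights nonnegative is used in [IST], which proves a no-pinning theorem for planar contours.
* Cutting pillars at necks follows [GL1, GL2], and the renewal formalism is that of Ornstein–Zernike theory [CIV].
* Lemma 2.1 is a disagreement argument as in [vdB], and §4 uses the Pirogov–Sinai rewriting of contour weights [Z].

Below, $C,C_0,C_1$ are absolute constants. The constants $c,K$ and those in $O(\cdot)$ may depend on $\beta$, but never on the environment.

## 2. A hard-core representation

### 2.1 Decorations

A *contour* is a finite connected set of faces of the form $\partial U$. The faces separating unequal spins consist of $\mathcal I$ and an arbitrary family of disjoint contours in $\Lambda_n$ that miss $\mathcal I$. The low-temperature cluster expansion [D, BLP, KP] therefore gives
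$$\mu_n(\mathcal I)\propto\exp\Big(-\beta\mathfrak m(\mathcal I)-\sum_{\Gamma\subset\Lambda_n,\ \Gamma\cap\mathcal I\ne\emptyset}\Phi(\Gamma)\Big).\tag{2.1}$$
The sum is over *clusters* $\Gamma$, meaning connected finite unions of contours. The function $\Phi$ is invariant under lattice symmetries, and $|\Phi(\Gamma)|\le e^{-(\beta-C)|\Gamma|}$.

Let $\Pi_i=\{x_3=i+\frac12\}$. Every cluster has at least two horizontal faces and meets some $\Pi_i$. It has at least four faces crossing each $\Pi_i$ that it meets.

Fix an environment, and translate $\mathcal I$ and $\mathcal I_{\mathbf W}$ vertically so that $\mathcal I_{\mathbf W}$ has height $0$ over $S$. Put $D=S\setminus\rho(\mathbf W)$, which contains the interior of $S$. The set $\mathbb R^2\setminus D$ lies between $\mathbb R^2\setminus S$ and its closure, so it is connected and unbounded. Hence
$$\text{the hull of a compact subset of }D\text{ lies in }D.\tag{2.2}$$

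By (W1) and (2.2), $J$ ranges over the interfaces whose walls project into $D$. Equivalently, $\rho(J\setminus\mathcal L)\subset D$. Moreover $\mathcal I=O\cup(J\cap\rho^{-1}D)$, where $O=\mathcal I_{\mathbf W}\setminus\rho^{-1}D$ is fixed.

For a set $F$ of faces, let $\nu(\Gamma,F)$ be the number of its faces that meet $\Gamma$. Define
$$
\begin{aligned}
\psi(\Gamma,F)&=|\Phi(\Gamma)|\,\nu(\Gamma,F)-\Phi(\Gamma)\,\mathbf 1\{\Gamma\cap F\ne\emptyset\},\\
\psi_D(\Gamma,F)&=|\Phi(\Gamma)|\,\nu(\Gamma,F)\,\mathbf 1\{\rho(\Gamma)\cap S\ne\emptyset\}\\
&\quad-\Phi(\Gamma)\,\mathbf 1\{\Gamma\subset\Lambda_n,\ \Gamma\cap O=\emptyset,\ \rho(\Gamma\cap F)\cap D\ne\emptyset\}.
\end{aligned}
$$
The subscript $D$ stands for dependence on the whole environment. Both functions lie in $[0,e^{-(\beta-C)|\Gamma|}]$. They depend on $F$ only through its faces that meet $\Gamma$, and they agree when $\rho(\Gamma)\subset D$.

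Let $\beta'=\beta+\sum_{\Gamma\cap f\ne\emptyset}|\Phi(\Gamma)|$. This does not depend on the face $f$, and $0\le\beta'-\beta\le e^{-\beta}$. The interface $J$ has $|S|+\mathfrak m(J)$ faces projecting into $S$, and its other faces are fixed. So the first term of $\psi_D(\Gamma,J)$ sums over $\Gamma$ to $(\beta'-\beta)\mathfrak m(J)$ plus a constant. Thus (2.1) becomes
$$\mathbb P(J)\propto\exp\Big(-\beta'\mathfrak m(J)+\sum_\Gamma\psi_D(\Gamma,J)\Big).$$

A *decorated interface* $\omega=(J,\mathcal G)$ is an interface together with a finite set $\mathcal G$ of clusters that meet it, called *decorations*. Its size is $|\omega|=\mathfrak m(J)+\sum_{\Gamma\in\mathcal G}|\Gamma|$. Expanding $e^{\psi_D}=1+(e^{\psi_D}-1)$ shows that $\mathbb P$ is the marginal of a probability measure, also written $\mathbb P$, proportional to
$$w_D(\omega)=\mathbf 1\{\rho(J\setminus\mathcal L)\subset D\}\;e^{-\beta'\mathfrak m(J)}\prod_{\Gamma\in\mathcal G}\big(e^{\psi_D(\Gamma,J)}-1\big).\tag{2.3}$$
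The *free weight* $w(\omega)$ is defined in the same way, with $\psi$ and without the indicator. Both weights lie between $0$ and $\bar w(\omega):=e^{-(\beta-C_0)|\omega|}$.

### 2.2 Aggregates

The *shadow* $\Sigma(\omega)$ is the projection of the walls and decorations of $\omega$. An *aggregate* is a decorated interface $A$ with a nonempty connected shadow. Write $\hat A$ for the hull of $\Sigma(A)$. By (W2), $\Sigma(A)$ has diameter at most $|A|$ and has at most $8|A|$ vertices.

On each component of $\Sigma(\omega)$, the sum of $H_W$ over the walls projecting elsewhere is constant. Lower the walls and decorations over that component by this constant. By (W1), this identifies decorated interfaces bijectively with finite families of aggregates with disjoint shadows. Sizes add, and
$$w_D(\omega)=\prod_{A\in\omega}w_D(A).\tag{2.4}$$

To check (2.4), note that the indicator in (2.3) factorizes, and assume it equals $1$. If $\Sigma(A)\subset D$, the weight of $A$ involves only the translation-invariant function $\psi$. Otherwise, by (2.2), $\Sigma(A)$ contains a point outside the hulls of all walls of $J$, so $A$ is not shifted at all.

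The number of families of connected face sets of total size at most $m$, each containing one of $N$ given vertices, is at most $e^{C(m+N)}$. Choose first the shadow, then the walls, then the decorations. This shows that at most $e^{Cm}$ aggregates of size $m$ have a given vertex in their hull. We can therefore fix $\tau=\beta-C_1$ such that
$$\sum_{A:\ y\in\hat A}\bar w(A)\,e^{(\tau+20)|A|}\le\tfrac1{100}\qquad(y\in\mathbb Z^2).\tag{2.5}$$

For compact $Y\subset\mathbb R^2$, let $\omega_Y$ be the decorated interface made of those aggregates of $\omega$ whose hulls meet $Y$. By (W1), $\omega$ and $\omega_Y$ have the same faces and decorations meeting $\rho^{-1}(Y)$.

By (2.4), distinct aggregates $A_1,\dots,A_k$ are all present with probability at most $\prod\bar w(A_i)$. If $Y$ is a square, or a set of at most two vertices, (2.5) then gives $\mathbb Ee^{\tau|\omega_Y|}\le e^{4/100}$. Hence
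$$\mathbb P(|\omega_Y|\ge m)\le2e^{-\tau m}.\tag{2.6}$$
This also holds for the gas restricted to any subfamily of aggregates.

Let $A_{x,h}$ be the undecorated straight column of height $h$ on a square $x\subset D$. Then
$$\mathbb P(\omega_x=A_{x,h})=e^{-4\beta'h}\,\mathbb P(\omega_x=\emptyset)\ge0.9\,e^{-4\beta'h}.\tag{2.7}$$

**Lemma 2.1.** Under the hypothesis on $Y$ in Theorem 3, the two laws of $\omega_Y$ differ by at most $|Y|e^{-\tau r}$ in total variation. The same holds for horizontal translates of environments.

*Proof.* Sample $\omega,\omega'$ independently from the two laws. Let $\mathcal K$ consist of the aggregates of $\omega\cup\omega'$ whose hulls meet $Y$, together with all those linked to them by a chain of intersecting shadows.

Consider the event that every shadow in $\mathcal K$ lies within distance $r$ of $Y$. On this event, all members of $\mathcal K$ have their free weight in both environments. Exchanging $\omega\cap\mathcal K$ and $\omega'\cap\mathcal K$ is then a measure-preserving involution of the event, and it exchanges $\omega_Y$ and $\omega'_Y$.

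Off this event, there is a chain of distinct aggregates of total size at least $r$, the first of which has a vertex of $Y$ in its hull. By (2.5), this has probability at most
$$4|Y|e^{-\tau r}\sum_{k\ge1}\Big(\sup_y\sum_{A:\,y\in\hat A}16|A|\,\bar w(A)e^{\tau|A|}\Big)^k\le|Y|e^{-\tau r}.\qquad\square$$

*Proof of Theorem 3.* The first statement follows from Lemma 2.1.

The projection of a nonempty pillar $\mathcal P_x$ lies in the hull of a single aggregate. By (2.6), it extends farther than $d_x/2$ from $x$ with probability at most $2e^{-\tau d_x/2}$. Apply the first statement to the box of radius $\lceil d_x/2\rceil+1$ about $x$. The laws of $\mathcal P_x$ under $\mathbb P$ and $\mathbb P_\infty$ then differ by at most $Ke^{-\beta d_x/3}$.

By (2.7), $\mathbb P_\infty(\operatorname{ht}\mathcal P_x\ge h)\ge0.9e^{-\beta d_x/12}$ for $h\le d_x/50$. Dividing gives both remaining claims. $\square$

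## 3. Caps and necks

Write $v=(x,j)$ for the cell $x\times[j,j+1]$, and call $j$ its level. From now on $j\ge0$.

Let $U$ be a finite set consisting of $v$ and cells of higher levels. Let $F$ be $\partial U$ without the bottom face of $v$, and suppose that $F$ is connected. A *cap on $v$* is a pair $T=(F,\mathcal G)$, where $\mathcal G$ is a finite set of clusters in $\{x_3\ge j+1\}$ that meet $F$. The *trivial cap* has $U=\{v\}$ and $\mathcal G=\emptyset$. We use the following notation.

* The size of $T$ is $|T|=|F|-5+\sum_{\Gamma\in\mathcal G}|\Gamma|$.
* The length $t(T)$ is the maximal height of $F$ minus $(j+1)$.
* $T^+$ is the set of vertices of $T$ of height at least $j+1$.
* The weight is $w_D(T)=\mathbf 1\{\rho(F)\subset D\}\,e^{-\beta'(|F|-5)}\prod_{\Gamma\in\mathcal G}(e^{\psi_D(\Gamma,F)}-1)$. The free weight $w(T)$ uses $\psi$ and has no indicator.

Both weights are at most $e^{-(\beta-C_0)|T|}$, and there are at most $e^{Cm}$ caps of size $m$ on $v$. We have $|T|\ge4t(T)$. Also $\rho(T)$ lies within distance $|T|$ of $x$, so
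$$w_D(T)=w(T)\quad\text{if }|T|<d_x-1.\tag{3.1}$$

We say that $T$ is a *cap of $\omega$*, with *neck* $v$, if the faces and decorations of $T$ belong to $\omega$ and no other face or decoration of $\omega$ meets $T^+$. Then $T\cap\{x_3>j\}$ is a component of $\omega\cap\{x_3>j\}$. So a neck determines its cap, and two caps $T,T'$ of $\omega$ with $T^+\cap T'^+\ne\emptyset$ are nested. A neck is a *root* if its cap is contained in no other cap of $\omega$.

Let $a(v,T)$ be the probability that $v$ is a root with trivial cap and that no other face or decoration of $\omega$ meets $T^+$.

**Lemma 3.1.** $\mathbb P(v\text{ is a root with cap }T)=w_D(T)\,a(v,T)$.

*Proof.* The rest of $\omega$ touches a cap only along the bottom rim of $v$. The only faces of the cap meeting that rim are the four sides of $v$. So we may replace the cap by any cap $T'$ on $v$ for which the rest misses $T'^+$.

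The result is again a decorated interface, and each decoration of the rest meets the same faces as before. A larger cap containing the old one becomes a larger cap containing the new one, so being a root is preserved in both directions. Replacing $T$ by the trivial cap is therefore a bijection between the two events. By (2.3), it divides the weight by $w_D(T)$. $\square$

**Lemma 3.2.** Suppose $\rho(T)$ meets $Y$. Then $T$ is a cap of $\omega$ if and only if it is a cap of $\omega_Y$. In that case $\rho(T)$ lies in the hull of one aggregate.

*Proof.* Suppose $T$, on $(x,j)$, is a cap of one of the two configurations. Over each square other than $x$, the set $F$ has an even number of horizontal faces. So all faces of $F$, except possibly a horizontal face over $x$, are wall faces.

Hence the connected set $\rho(T)\setminus\operatorname{int}x$ lies in a single shadow $\Sigma(A)$. It follows that $\rho(T)\subset\hat A$ and that no other shadow of $\omega$ meets $\rho(T)$. Every hull that meets $\rho(T)$ therefore contains it, and so meets $Y$. Thus $\omega$ and $\omega_Y$ agree over $\rho(T)$. $\square$

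**Lemma 3.3.** Let $z,z'$ be vertices of $\omega$ of height at least $h$, possibly equal, and put $Y=\{\rho z,\rho z'\}$. Then $|\omega_Y|\ge4h$. If $z,z'\in J$ and no cap of $\omega$ of level less than $h$ contains both, then $|\omega_Y|\ge6h$.

*Proof.* The configuration $\omega_Y$ is connected and contains $z,z'$. So it meets $\Pi_i$ for each $0\le i<h$. The section of its interface by $\Pi_i$ is the boundary of a finite set of squares. Thus at least four faces of the interface or of a decoration cross $\Pi_i$, which proves the first claim.

If $z\in J$, the section is nonempty. Suppose fewer than six faces cross $\Pi_i$, counting decorations separately. Then the section bounds one square and no decoration meets $\Pi_i$. The faces and decorations of $\omega_Y$ meeting $\{x_3>i\}$ then form a cap containing $z$ and $z'$. By Lemma 3.2 it is a cap of $\omega$, which is excluded. $\square$

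Let $y$ be a corner of $x$, and apply Lemma 3.3 to the top vertex of $(x,j)$ over $y$. We obtain
$$(x,j)\text{ is a root}\ \Longrightarrow\ |\omega_y|\ge6j,\qquad\text{and hence}\qquad a((x,j),T)\le2e^{-6\tau j}.\tag{3.2}$$

## 4. Poisson approximation

Let $\lambda_x(h)$ be the expected number of roots $(x,j)$ with $j<h$ whose cap $T$ satisfies $j+1+t(T)\ge h$.

**Proposition 4.1.** If $4\sqrt{|S|}\le e^{4\tau h}$, then
$$-\log\mathbb P(\bar M<h)=\sum_{x\subset S}\lambda_x(h)+O\big(|S|^{3/2}e^{-8\tau h}+|S|h^2e^{-6\tau h}\big).$$

*Proof.* Write $A'\prec A$ if $\Sigma(A')\subset\hat A\setminus\Sigma(A)$. A *mound* of $\omega$ is a $\prec$-maximal aggregate together with all aggregates nested in it. Different mounds have disjoint hulls. Let $N$ count the mounds whose interface reaches height $h$. Then $\{\bar M<h\}=\{N=0\}$.

*Step 1: the generating function of $N$ has no zeros in a large disc.* Put $\epsilon=1/(2\sqrt{|S|})$ and $R=\epsilon e^{4\tau h}\ge2$. Let $\mathcal A_0$ be the set of aggregates of positive weight, and put $\mathcal A_A=\{A'\in\mathcal A_0:A'\prec A\}$. For any one of these families $\mathcal A$, set
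$$Z_{\mathcal A}(\theta)=\sum_{\omega\subset\mathcal A}w_D(\omega)(1-\theta)^{N(\omega)},\qquad G_{\mathcal A}(\theta)=\frac{Z_{\mathcal A}(\theta)}{Z_{\mathcal A}(0)}.$$
Each shadow in $\mathcal A_0$ contains a vertex of $S$. Let $\mathsf v(\mathcal A)\le4|S|$ be the number of vertices of $S$ covered by shadows in $\mathcal A$. We claim that $G_{\mathcal A}$ has a continuous logarithm on $|\theta|\le R$, vanishing at $0$, with
$$|\log G_{\mathcal A}(\theta)|\le\epsilon\,\mathsf v(\mathcal A).\tag{4.1}$$

Nesting strictly decreases the diameter of the shadow. By induction, we may assume (4.1) for $\mathcal A_A$ whenever $A\in\mathcal A$.

Let $r(A)$ be the probability that $A$, filled with a sample of the gas on $\mathcal A_A$, reaches height $h$. Summing over mounds gives
$$Z_{\mathcal A}(\theta)=\sum_{\{A_i\}\text{ with disjoint hulls}}\ \prod_i w_D(A_i)\,(1-\theta r(A_i))\,Z_{\mathcal A_{A_i}}(0).$$
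Each factor equals $g(A_i)Z_{\mathcal A_{A_i}}(\theta)$, where
$$g(A)=w_D(A)\,\frac{1-\theta r(A)}{G_{\mathcal A_A}(\theta)}.$$
Iterating shows that $Z_{\mathcal A}(\theta)=\Xi[g]$, the hard-core partition function on $\mathcal A$ with weights $g$. Also $Z_{\mathcal A}(0)=\Xi[w_D]$.

Since $\mathsf v(\mathcal A_A)\le\min(|A|^2,4|S|)$, the induction hypothesis gives $|\log G_{\mathcal A_A}|\le\min(\epsilon|A|^2,|A|)$. Lemma 3.3, (2.6) and a union bound over the vertices of $\hat A$ give
$$r(A)\le2(|A|+1)^2e^{-\tau(4h-|A|)}.$$
Therefore
$$|g(A)-w_D(A)|\le3\epsilon(|A|+1)^2e^{(\tau+1)|A|}\,\bar w(A).$$
By (2.5), for each vertex $y$,
$$\sum_{A:\ y\in\Sigma(A)}|g(A)-w_D(A)|\,e^{8|A|}\le\epsilon.\tag{4.2}$$

We use the Kotecký–Preiss theorem [KP] in the following form. Suppose complex weights $g'$ satisfy $\sum_{A:\,y\in\Sigma(A)}|g'(A)|e^{8|A|}\le1$ for all vertices $y$. Then $\Xi[g']\ne0$ and $|\partial\log\Xi/\partial g'(A)|\le e^{8|A|}$.

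By (2.5) and (4.2), this applies on the whole segment from $w_D$ to $g$. Integrating along the segment and using (4.2) proves (4.1).

Now $G_{\mathcal A_0}(\theta)=\mathbb E(1-\theta)^N$ is a polynomial. By (4.1) and Cauchy's estimates, the $m$th Taylor coefficient of its logarithm has modulus at most $4\epsilon|S|R^{-m}$. The first coefficient is $-\mathbb EN$. Evaluating at $\theta=1$,
$$|\log\mathbb P(N=0)+\mathbb EN|\le8\epsilon|S|R^{-2}=16|S|^{3/2}e^{-8\tau h}.$$

*Step 2: comparing mounds with roots.* By Lemma 3.2, each root counted by $\sum_x\lambda_x(h)$ belongs to one mound, and that mound reaches height $h$.

If a mound reaches height $h$ and has no such root, it has a vertex $z\in J$ of height $h$ lying in no cap of level less than $h$. If it has $m\ge2$ such roots, choose a vertex of $J$ of height $h$ in each of their caps. No cap of level less than $h$ contains two of the chosen vertices.

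By Lemma 3.3, the difference between the two counts is therefore at most the number of pairs $(y,y')$ of vertices of $S$ with
$$|\omega_{\{y,y'\}}|\ge\max(6h,|y-y'|).$$
The second lower bound holds because $y$ and $y'$ lie in a common hull. By (2.6), the expected number of such pairs is $O(|S|h^2e^{-6\tau h})$. $\square$

## 5. The random walk above a neck

### 5.1 Renewal structure

Let $T$ be a cap on $(x,j)$. A level $i>j$ is a *break* of $T$ if no decoration meets $\Pi_i$ and the faces of $F$ crossing $\Pi_i$ are the four sides of one cell. These cells, together with $(x,j)$, are the *joints* of $T$. A *bridge* $B$ is a cap that has a break above which it is trivial. Write $v_B$ for its top cell.

Cutting at a break writes $T=B\circ T'$, where $B$ is a bridge and $T'$ is a cap on $v_B$. Conversely, any cap on $v_B$ can be placed on $B$. Sizes and lengths add. As in Lemma 3.1, both $w$ and $w_D$ multiply.

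Call a bridge with exactly one break a *step*, and a cap with no break an *end*. Every cap is uniquely a string of steps followed by an end, which may be trivial. We call these its *pieces*.

There are nine steps of length $1$, all undecorated. The *straight* step has size $4$. The eight *lateral* steps move to a $*$-neighbouring square and have size $6$. We claim that
$$|\gamma|\ge6t(\gamma)\quad\text{for every piece }\gamma\text{ other than the straight step}.\tag{5.1}$$

Above the base, a level reached by $F$ that is not a break carries at least six vertical faces. So an end of length $t$ has at least $4+6t$ vertical faces and one horizontal face. A step of length $t\ge2$ has at least $8+6(t-1)$ vertical faces. It also occupies two columns or carries a decoration, so it has at least three horizontal faces. Subtracting $5$ gives (5.1).

By (5.1) and the bound on the number of caps, for every $m\ge1$,
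$$\sum_{\gamma\text{ non-straight piece},\ |\gamma|\ge m}e^{-(\beta-C_0)|\gamma|+4\beta't(\gamma)}\le e^{-\beta m/4}.\tag{5.2}$$
The straight step has free weight $e^{-4\beta'}$. So there is a unique $\alpha\in(4\beta'-1,4\beta')$ with
$$\sum_{\text{steps }\gamma}w(\gamma)e^{\alpha t(\gamma)}=1.$$
From here on this is the definition of $\alpha$. In §7 we identify it with the constant of [GL1].

Define the *mass* $p_D(T)=w_D(T)e^{\alpha t(T)}$ and the *free mass* $p(T)=w(T)e^{\alpha t(T)}$. Then $p$ is a probability law on steps, with exponential tails. Each lateral step has probability $q=e^{\alpha-6\beta'}\ge e^{-2\beta-2}$. By (5.2), the steps of length at least $2$ have total probability at most $e^{-3\beta}$.

By symmetry, the horizontal displacement $\Delta$ of a step has mean zero and scalar covariance. Put
$$\sigma^2=\frac{E_p[\Delta_1^2]}{E_p[t]}>0.$$

Let $u_D(v,\ell)$ be the total mass of the caps of length $\ell$ on $v$, and let $u(\ell)$ be its free version. The generating function of $u$ is that of the ends divided by $1-E_p[\theta^{t}]$. Since $t$ is aperiodic with exponential tails, its only singularity in some disc of radius greater than $1$ is a simple pole at $1$. Hence
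$$u(\ell)=u_\infty+O(e^{-c\ell}),\qquad u_\infty>0.\tag{5.3}$$

### 5.2 The exterior walls cannot pin the walk

Call a step based over $x$ a *defect* if $t(\gamma)\ge2$ and $|\gamma|\ge d_x-1$. Every other step has $p_D\le p$, either because it is undecorated or by (3.1). Every step of positive mass ends over $S$. Write $\#$ for the number of defects in a string.

**Lemma 5.1.** Consider any family of strings of steps from $v$, none of which is an initial segment of another. Over this family, $\sum2^{\#}p_D\le2$. Consequently:

1. $\sum_{t(T)=\ell}2^{\#}p_D(T)\le4$. In particular $u_D(v,\ell)\le4$.
2. For $r>4$, the caps of length $\ell$ with a piece of size at least $r$ have mass at most $8(\ell+1)e^{-\beta r/4}$.

Without the factor $2^{\#}$, the same bounds hold for $p$.

*Proof.* By (5.2), the defects based over $x$ have total mass at most
$$V(x)=e^{-\beta\max(12,\,d_x-1)/4}.$$
Let $P$ be the kernel of the walk on squares with increments $\Delta$, killed when it lands outside $S$. Let $G=\sum_{i\ge0}P^i$ be its Green operator.

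Delete the straight steps from this walk. Each remaining step is a prescribed lateral step with probability at least $q/(8q+e^{-3\beta})\ge1/9$. From a square with $d_x=d$, the resulting chain is killed within $d$ steps with probability at least $9^{-d}$. It therefore visits $\{x:d_x=d\}$ at most $d9^d$ times in expectation. In the original walk, each visit lasts at most $1/(8q)$ steps on average. Thus
$$\sup GV\le\frac1{8q}\sum_{d\ge1}d\,9^d\,e^{-\beta\max(12,\,d-1)/4}\le Ce^{-\beta}\le\tfrac14.$$

Set $f=1+4GV$ on $S$. Then $1\le f\le2$ and $Pf\le f-4V$. Hence, at every level,
$$\sum_{\text{steps }\gamma}2^{\#}p_D(\gamma)\,f(x+\Delta(\gamma))\le Pf(x)+4V(x)\le f(x).$$
Induction on the number of steps, followed by monotone convergence, proves the main claim.

The strings of a given total length form a family of the required kind. By (5.2), the ends have total mass at most $2$. This gives part 1. For part 2, choose the level at which the large piece starts. Then bound the three parts of the cap by $2$, by (5.2), and by $4$. The free bounds follow in the same way, since $p$ is a probability law. $\square$

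**Lemma 5.2.** For $v=(x,j)$ with $x\subset S$, and $\ell\ge1$,
$$|u_D(v,\ell)-u_\infty|\le K\big(e^{-c\ell}+\ell/d_x^2\big).$$

*Proof.* We may assume $d_x\ge15$. By Lemma 5.1, caps with a piece of size at least $d_x/3$ have mass and free mass $O(\ell/d_x^2)$. Discard them.

In the remaining caps, (3.1) shows that each piece based within distance $d_x/3$ of $x$ has its free mass. So $p_D(T)=p(T)$ unless some joint is farther away. The initial strings ending at the first such joint have their free mass, and contain at most $\ell$ steps. By Kolmogorov's maximal inequality, their total mass is $O(\ell/d_x^2)$. Their continuations have mass and free mass at most $4$. Now apply (5.3). $\square$

### 5.3 Brownian survival

We use the following property of planar Brownian motion.

**(L)** For every $\epsilon>0$ there is $b>0$ such that, for each $t>0$, the following has probability at least $1-\epsilon$. Every continuous path within uniform distance $b\sqrt t$ of $(\xi_s)_{s\le t}$ separates the ball of radius $b\sqrt t$ about $\xi_0$ from infinity.

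Indeed, with positive probability $\xi$ closely follows a fixed curve that winds around its starting point and crosses itself transversally. Every nearby path then contains a surrounding loop. By scaling and Blumenthal's law, this happens almost surely at some dyadic scale, which gives (L).

Recall that $\mathbb R^2\setminus S$ is connected and unbounded. So if the ball in (L) meets $\mathbb R^2\setminus S$, each of these paths must leave $S$.

**Lemma 5.3.** Fix $0<\delta<1/10$. As $\ell\to\infty$,
$$|u_D(v,\ell)-u_\infty\mathsf q(y,\ell)|\le K\big[\mathsf q(y,(1-2\delta)\ell)-\mathsf q(y,(1+\delta)\ell)\big]+o(1).$$
This holds uniformly over environments, cells $v=(x,j)$, and points $y$ within distance $\ell^{1/3}$ of $x$. The constant $K$ does not depend on $\delta$.

*Proof.* Put $r=\ell^{1/3}$. By Lemma 5.1 we may ignore, at cost $o(1)$, all pieces of size at least $r-1$.

For each step $\gamma$, fix a continuous path in the projection of its face set $F$. It runs from the centre of the base square to the centre of the top square, during a time $t(\gamma)$. Concatenating these paths for i.i.d. steps of law $p$ gives a path $\eta$ starting in $x$. Write $\mathsf P$ for its law. By Donsker's theorem, we can couple $\eta$ with $\xi$ started at $y$ so that
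$$\sup_{s\le2\ell}|\eta_s-\xi_s|=o(\sqrt\ell)\quad\text{in probability}.$$

*Step 1: exit times.* Let $\zeta$ be the time of the first joint whose square has $d\le r$. Let $\zeta'$ be the exit time of $\xi$ from the interior of $S$.

If $\zeta\le3\ell/2$, then $\xi$ comes within $o(\sqrt\ell)$ of $\mathbb R^2\setminus S$ by time $\zeta$. Apply the strong Markov property at the first time it does so. By (L), $\zeta'\le\zeta+\delta\ell$ outside an event of probability $o(1)$.

If $\zeta'\le3\ell/2$, apply (L) at time $\zeta'$. Outside an event of probability $o(1)$, the path $\eta$ leaves $S$ by time $\zeta'+\delta\ell$. The step in which it leaves starts at a square with $d\le r$, so $\zeta\le\zeta'+\delta\ell$.

It follows that both $\mathsf P(\zeta>(1-\delta)\ell)$ and $\mathsf P(\zeta>\ell)$ lie within $o(1)$ of the interval
$$\big[\,\mathsf q(y,(1+\delta)\ell),\ \mathsf q(y,(1-2\delta)\ell)\,\big].\tag{5.4}$$

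*Step 2: starting near the boundary.* We show that $u_D((x',j'),\ell')=o(1)$, uniformly for $d_{x'}\le r$ and $\delta\ell\le\ell'\le\ell$.

Fix $m$. By Lemma 5.1, caps with at least $m$ defects have mass at most $4\cdot2^{-m}$. For large $\ell$, every other cap has a run of non-defect steps of length at least $\delta\ell/(2m)$. This run can be taken to start at the base or just after the $i$th defect, for some $i<m$. In either case it starts at a square with $d\le2r$.

For fixed $i$, the part before the run has mass at most $2$. Stop the run when its length first reaches $\delta\ell/(2m)$. Along the run $p_D\le p$, and $p_D$ vanishes unless the associated path stays in $S$. By Donsker's theorem and (L), the stopped runs have total mass $o(1)$. The remainder of the cap has mass at most $4$.

The total is at most $4\cdot2^{-m}+8m\cdot o(1)$. Let $\ell\to\infty$ and then $m\to\infty$.

*Step 3: conclusion.* Define $\zeta$ for caps in the same way, with $\zeta=\infty$ if there is no such joint. By (3.1), all pieces before time $\zeta$ have their free mass. Put $\pi=\mathsf P((1-\delta)\ell<\zeta\le\ell)$. The caps of length $\ell$ fall into three classes.

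* Those with $\zeta\le(1-\delta)\ell$ have mass $o(1)$, by Step 2.
* Those with $(1-\delta)\ell<\zeta\le\ell$ have mass and free mass at most $4\pi$, by Lemma 5.1.
* Those with $\zeta=\infty$ have $p_D=p$.

Cut at the first joint after time $(1-\delta)\ell$ and use (5.3). This shows that the last two classes together have free mass $u_\infty\mathsf P(\zeta>(1-\delta)\ell)+o(1)$. Hence
$$\big|u_D(v,\ell)-u_\infty\mathsf P(\zeta>(1-\delta)\ell)\big|\le4\pi+o(1).$$
The interval (5.4) also contains $\mathsf q(y,\ell)$, so the lemma follows. $\square$

## 6. The intensity of tall excursions

**Proposition 6.1.** There is $\kappa>0$ such that, for every environment, every square $x\subset S$ and every $h\ge1$,
$$|e^{\alpha h}\lambda_x(h)-\kappa|\le K\big(\min(1,h/d_x^2)+e^{-ch}\big).\tag{6.1}$$
Moreover, for fixed $0<\delta<1/10$ and $h\to\infty$, uniformly in the environment, in $x$, and in $y\in x$,
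$$|e^{\alpha h}\lambda_x(h)-\kappa\,\mathsf q(y,h)|\le K\big[\mathsf q(y,(1-3\delta)h)-\mathsf q(y,(1+3\delta)h)\big]+o(1).\tag{6.2}$$

*Proof.* By Lemma 3.1, with $v=(x,j)$,
$$e^{\alpha h}\lambda_x(h)=\sum_{j=0}^{h-1}e^{\alpha(j+1)}\sum_{i\ge0}e^{-\alpha i}\sum_{t(T)=h-j-1+i}p_D(T)\,a(v,T).\tag{6.3}$$
By (3.2) and Lemma 5.1, this is at most $K$.

*Step 1: separating the bottom from the top.* Let $1\le k\le h/20$. Let $\mathcal B_k$ be the set of bridges of size at most $18k$ whose length first reaches $k$ at their last step. No member of $\mathcal B_k$ is an initial segment of another. For $B\in\mathcal B_k$ placed on $v=(x,j)$, set
$$b(j,B)=e^{\alpha(j+1)}p_D(B)\,a(v,B),\qquad\kappa_k(x)=\sum_{j\le k}\sum_{B\in\mathcal B_k}b(j,B).$$
By (3.2) and Lemma 5.1, $\kappa_k(x)\le K$. We claim that
$$e^{\alpha h}\lambda_x(h)=\sum_{j\le k}\sum_{B\in\mathcal B_k}b(j,B)\sum_{i\ge0}e^{-\alpha i}\,u_D\big(v_B,\ h-j-1-t(B)+i\big)+O(he^{-k}).\tag{6.4}$$

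By (3.2), the terms with $j>k$ in (6.3) contribute $O(e^{-k})$. For $j\le k$ we have $t(T)\ge18k$. Let $B$ be the shortest initial string of pieces of $T$ with length at least $k$. By (5.1), $t(B)\le k+|B|/6$.

If $|B|>18k$, then $t(B)\le2|B|/9$, so $p_D(B)\le e^{-(\beta/9-C)|B|}$. These $B$ have total mass at most $e^{-k}$. By Lemma 5.1 they contribute $O(e^{-k})$ to (6.3).

If $|B|\le18k$, then $t(B)\le4.5k<t(T)$, so $B\in\mathcal B_k$.

It remains to replace $a(v,T)$ by $a(v,B)$. We have $B^+\subset T^+$, and every vertex of $T^+\setminus B^+$ has height greater than $k$. By Lemma 3.3, (3.2) and (2.6),
$$0\le a(v,B)-a(v,T)\le\sum_{z\in T^+\setminus B^+}\mathbb P(v\text{ is a root},\ z\in\omega)\le2|T^+|\,e^{-\tau\max(6j,4k)}.$$
Now $\max(6j,4k)\ge4.5j+k$ and $4.5\tau>\alpha+1$. So the caps with $|T|\le6h$ give a total error $O(he^{-k})$. The caps with $|T|>6h$ have total weight $w_D$ at most $e^{-6(\beta-C)h}$, and give an error $O(e^{-h})$. This proves (6.4).

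*Step 2: the constant.* Suppose $d_x\ge100k$. By (3.1), $p_D=p$ on $\mathcal B_k$. Let $Y$ be the $18k$-neighbourhood of $x$. By Lemma 3.2, the event defining $a(v,B)$ is determined by $\omega_Y$.

Apply Lemma 2.1 with $r=80k$. Any two values of $\kappa_k(x)$ with $d_x\ge100k$, in any two environments, differ by at most
$$Kk^2e^{\alpha k-80\tau k}\le Ke^{-k}.$$
Fix one such value and call it $\kappa_k$. Put $\bar u=u_\infty/(1-e^{-\alpha})$.

In (6.4), all lengths are at least $h/2$, and $v_B$ lies over a square with $d\ge d_x/2$. Lemma 5.2 gives
$$e^{\alpha h}\lambda_x(h)=\bar u\,\kappa_k+O\big(he^{-k}+e^{-ch}+h/d_x^2\big)\qquad(d_x\ge100k,\ h\ge20k).\tag{6.5}$$
Use (6.5) for both $k$ and $k+1$, with $h=20(k+1)$ and $d_x$ arbitrarily large. This shows that $\kappa_{k+1}-\kappa_k=O(e^{-ck})$. Hence
$$\bar u\,\kappa_k=\kappa+O(e^{-ck})\quad\text{for some }\kappa\ge0.$$

Now take $k=\lfloor\min(h/20,d_x/100)\rfloor$. If $k\ge1$ and $d_x\ge\sqrt h$, then (6.5) gives (6.1). In the other cases, (6.1) follows from $e^{\alpha h}\lambda_x(h)\le K$.

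*Step 3: positivity.* In $\kappa_k$, keep only $j=0$ and the bridges $B=\gamma_1\circ\gamma_2\circ\cdots$ whose first step is straight. On the event $\omega_x=A_{x,1}$, the cell $(x,0)$ is a root with trivial cap. In particular, nothing else touches the four vertices of $B^+$ of height $1$.

The vertices of $\gamma_i^+$ have height at least $i$. By (2.7), Lemma 3.3 and (2.6),
$$a((x,0),B)\ge0.9e^{-4\beta'}-C\sum_i|\gamma_i|\,e^{-4\tau\max(i,2)}.$$
The retained bridges have free mass at least $1-e^{-\beta}-e^{-k}$, and $E_p|\gamma|\le C$. So for $k\ge2$,
$$\kappa_k\ge e^\alpha\big(\tfrac12e^{-4\beta'}-Ce^{-8\tau}\big).$$
The right side is positive and independent of $k$. Hence $\kappa>0$.

*Step 4: proof of (6.2).* Take $k=\lfloor h^{1/4}\rfloor$ in (6.4). The terms with $i>k$ contribute $o(1)$. In the other terms the length is $h+O(k)$, and $v_B$ lies within horizontal distance $O(k)$ of $y$. Lemma 5.3 therefore gives (6.2) with $\bar u\kappa_k(x)$ in place of $\kappa$.

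If $d_x\ge100k$, then $\bar u\kappa_k(x)=\kappa+o(1)$. If $d_x<100k$, then $\mathsf q(y,h)=o(1)$ by (L), while $\kappa_k(x)\le K$. In both cases (6.2) follows. $\square$

## 7. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Take $C_*=8C_1+3$. If $|S|\le e^{2(\alpha-C_*)h}$, then Proposition 4.1 applies, and its error term is $O(|S|e^{-(\alpha+1)h})$. Thus
$$\Theta=\frac1{\kappa|S|}\sum_{x\subset S}e^{\alpha h}\lambda_x(h)+O(e^{-h}).\tag{7.1}$$

For part (a), we first show that
$$|\{x\subset S:d_x\le r\}|\le Cr|\partial S|\qquad(r\ge1).\tag{7.2}$$
Each component of $S$ has connected complement, and hence connected boundary. Let this boundary have length $m$. If $r\le m$, its $r$-neighbourhood meets at most $Crm$ squares. If $r>m$, the whole component has at most $m^2\le rm$ squares. This proves (7.2).

Summing (7.2) over dyadic scales gives
$$\sum_{x\subset S}\min(1,h/d_x^2)\le C\sqrt h\,|\partial S|.$$
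Part (a) now follows from (6.1) and (7.1).

For part (b), apply the spectral theorem to the Dirichlet heat semigroup. It writes $Q_S(t)$ as the Laplace transform of a positive measure on $[0,\infty)$ of total mass $|S|$. Consequently
$$|t\,Q_S'(t)|\le|S|.\tag{7.3}$$
Integrate (6.2) over $y\in S$, and use (7.1) and (7.3). We obtain
$$\big|\Theta-Q_S(h)/|S|\big|\le K\delta+o(1)$$
as $h\to\infty$, uniformly in the environment. Since $\delta$ is arbitrary, part (b) follows.

Finally, apply part (a) to the unconditional model. It gives $\bar M/\log n\to2/\alpha$ in probability. So our $\alpha$ is the constant of [GL1]. $\square$

*Proof of Corollary 2.* Put $\phi=Q_S(L)/|S|\in[0,1]$. By Theorem 1(b) and (7.3), for $h=L+O(1)$,
$$-\log\mathbb P(\bar M<h)=\kappa\,(\phi+o(1))\,e^{-\alpha(h-L)}.$$
Along a subsequence with $\phi\to0$, this gives $\bar M-L\to-\infty$ in probability. If $\liminf\phi>0$, it gives tightness. By monotonicity in $h$, it then also gives the law with $Q_S(L)$, uniformly in $h$.

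So tightness is equivalent to $\liminf\phi>0$, and the law in part 1 is equivalent to $\phi\to1$. It remains to express these conditions in terms of $d_X$. Let $y\in x$.

* $\mathsf q(y,L)$ is at least the probability that $\xi$ stays at distance less than $d_x-1$ from $y$ up to time $L$. This is bounded below when $d_x/\sqrt L$ is bounded below. It tends to $1$ as $d_x/\sqrt L\to\infty$.
* $1-\mathsf q(y,L)$ is at least the probability that, by time $L$, the path $\xi$ separates the ball of radius $d_x+1$ about $y$ from infinity. This is bounded below when $d_x/\sqrt L$ is bounded above. By (L), it tends to $1$ as $d_x/\sqrt L\to0$.

Averaging over $y\in S$ gives both equivalences. The sufficient condition in part 1 follows from (7.2). $\square$

## References

* [BLP] J. Bricmont, J. L. Lebowitz, C.-E. Pfister, Non-translation invariant Gibbs states with coexisting phases III, *Comm. Math. Phys.* 69 (1979).
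* [CGL] J. Chen, R. Gheissari, E. Lubetzky, Logarithmic delocalization of low temperature 3D Ising and Potts interfaces above a hard floor, arXiv:2409.06079.
* [CIV] M. Campanino, D. Ioffe, Y. Velenik, Ornstein–Zernike theory for finite range Ising models above $T_c$, *Probab. Theory Related Fields* 125 (2003).
* [CL] J. Chen, E. Lubetzky, Extrema of 3D Potts interfaces, arXiv:2306.12560.
* [D] R. L. Dobrushin, Gibbs state describing coexistence of phases for a three-dimensional Ising model, *Theory Probab. Appl.* 17 (1972).
* [GL1] R. Gheissari, E. Lubetzky, Maximum and shape of interfaces in 3D Ising crystals, arXiv:1901.04980.
* [GL2] R. Gheissari, E. Lubetzky, Tightness and tails of the maximum in 3D Ising interfaces, *Ann. Probab.* 49 (2021), 732–792.
* [GL3] R. Gheissari, E. Lubetzky, Approximate domain Markov property for rigid Ising interfaces, arXiv:2010.10486.
* [GL4] R. Gheissari, E. Lubetzky, Entropic repulsion of 3D Ising interfaces conditioned to stay above a floor, *Electron. J. Probab.* 28 (2023), no. 95.
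* [HKZ] P. Holický, R. Kotecký, M. Zahradník, Rigid interfaces for lattice models at low temperatures, *J. Stat. Phys.* 50 (1988).
* [IST] D. Ioffe, S. Shlosman, F. L. Toninelli, Interaction versus entropic repulsion for low temperature Ising polymers, arXiv:1407.3592.
* [KP] R. Kotecký, D. Preiss, Cluster expansion for abstract polymer models, *Comm. Math. Phys.* 103 (1986).
* [vdB] J. van den Berg, A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet, *Comm. Math. Phys.* 152 (1993).
* [Z] M. Zahradník, An alternate version of Pirogov–Sinai theory, *Comm. Math. Phys.* 93 (1984).
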